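# Indefinite theta series with polyhedral kernels: a classification in every signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funke and Kudla computed the integrals of the Kudla–Millson theta form over certain cubes and simplices, and identified them with modular completions of indefinite theta series. We determine, in every signature $(p,q)$, all polyhedral kernels for which such a theorem holds. A polyhedral kernel has a completion if and only if it vanishes on the negative cone and is a polynomial of degree at most $q$ in sign functions. The completion is a theta integral over a compact chain exactly when the support also avoids the nonzero null vectors. All these kernels come from simplicial cycles by one closed formula. We also prove a completion theorem for homogeneous kernels that need not be polyhedral.

## 1. Introduction

Let $V$ be a real quadratic space of signature $(p,q)$, with $p,q\ge1$ and $m=p+q$. Put $Q(x)=\frac12(x,x)$ and $\mathbf e(t)=e^{2\pi it}$. Let $|x|$ be an auxiliary Euclidean norm and let $L\subset V$ be an even lattice. We study the series

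$$\sum_{x\in\mu+L}\Phi(x)\,\mathbf e(\tau Q(x)),\qquad \mu\in L^\vee/L,\quad v=\operatorname{Im}\tau>0. \tag{1}$$

### 1.1. Previous results

Convergence and modular completions are known for the following families of piecewise constant kernels $\Phi$.

- Zwegers [Zw] treated $q=1$. Alexandrov–Banerjee–Manschot–Pioline [ABMP1] and Nazaroglu [Na] treated cubical kernels for $q=2$ and for all $q$, respectively.
- Westerholt-Raum [WR] completed the series of tetrahedral and cubical cones, allowing rational isotropic edges. Bringmann–Kaszian–Zhou [BKZ] treated simplicial and non-simplicial cones for $p=1$.
- The Main Theorem of Funke–Kudla [FK1] concerns cubes and simplices in "good position". It proves that (1) converges, that $\Phi(x)$ is an intersection number, and that the completion is an explicit theta integral.
- For $q=2$, Funke–Kudla [FK2] extended this to polygons with negative normal vectors, proving a corrected form of a conjecture of [ABMP2]. They outlined a method for larger $q$ and carried it out for a dodecahedron. Zhang [Zh] studied the necessity of the polygon conditions, and the holomorphic series with null normals, again for $q=2$.

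We replace these families by necessary and sufficient conditions.

### 1.2. Definitions

**Kernels.** A function $\Phi:V\to\mathbb R$ is *polyhedral* if it is constant on the chambers cut out by walls $c^\perp$, where $c$ runs over a finite set $\mathcal C$ of nonzero vectors. We identify polyhedral functions that agree almost everywhere, except in statements about every $x$. Thus $\operatorname{supp}\Phi$ is a union of closed chambers.

If (1) converges absolutely, then $\Phi$ vanishes on the negative cone $\{Q<0\}$, because an open cone contains infinitely many points of $\mu+L$. A closed cone is *strictly positive* if $Q>0$ on it away from $0$. *Strictly negative* is defined likewise.

For a finite set $\sigma$ of vectors put $\operatorname{sgn}_\sigma(x)=\prod_{c\in\sigma}\operatorname{sgn}(x,c)$, with $\operatorname{sgn}0=0$. The *degree* of $\Phi$ is the least $d$ such that $\Phi$ is a linear combination of functions $\operatorname{sgn}_\sigma$ with $|\sigma|\le d$. This is the filtration of Varchenko–Gelfand [VG].

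**Error functions.** A *frame* is a linearly independent set, possibly empty. It is *nonpositive* if its span is negative semidefinite, and *negative* if its span is negative definite. For a nonpositive frame $\sigma$, let $(G_c)_{c\in\sigma}$ be a centred Gaussian vector with covariance $-(c,c')/4\pi$, and put

$$E_\sigma(x)=\mathbb E\prod_{c\in\sigma}\operatorname{sgn}\big((x,c)+G_c\big).$$

For a negative frame this is the generalized error function $E_{|\sigma|}(\sigma;\sqrt2\,x)$ of [ABMP1, FK1].

**Completions.** Let $\Delta$ be the Laplacian of $(\ ,\ )$ and let $\mathsf E$ be the Euler operator. A *completion* of $\Phi$ is a bounded measurable function $f$ such that:

- **(C1)** $f(tx)\to\Phi(x)$ almost everywhere as $t\to\infty$;
- **(C2)** $(\mathsf E-\Delta/4\pi)f=0$ as a distribution;
- **(C3)** $fe^{-2\pi Q}$ is bounded.

Condition (C2) is Vignéras' equation [Vi] for modularity of weight $m/2$.

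**Cycles.** Let $D$ be the contractible space of negative $q$-planes, and orient these planes continuously. Fix $N\in D$ and write $c\mapsto\bar c$ for orthogonal projection to $N$. This projection is injective on negative semidefinite subspaces. So an ordered nonpositive $q$-frame $\sigma$ has a sign $\epsilon(\sigma)=\pm1$, the orientation of its image. By continuity the sign does not depend on $N$.

A *cycle* is a real simplicial chain $Z=\sum n_\sigma[\sigma]$ of nonpositive $q$-frames with $\partial Z=0$. For $q=1$ this means $\sum n_\sigma=0$. The cycle is *negative* if all its frames are negative.

Choose $\eta\in N$ outside the span of any $q-1$ of the vectors $\bar c$, and write $\eta=\sum_{c\in\sigma}\eta_{\sigma,c}\,\bar c$. Define

$$w_Z(s)=2^{-q}\sum_\sigma n_\sigma\,\epsilon(\sigma)\prod_{c\in\sigma}\big(s_c+\operatorname{sgn}\eta_{\sigma,c}\big),\qquad \Phi_Z(x)=w_Z\big((\operatorname{sgn}(x,c))_c\big). \tag{2}$$

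### 1.3. New results

**Theorem A (classification).** *For a polyhedral function $\Phi$ the following are equivalent.*

- *(a) $\Phi$ has a completion.*
- *(b) $\Phi$ vanishes on the negative cone and has degree at most $q$.*
- *(c) $\Phi$ vanishes on the negative cone and $\Phi=\sum a_\sigma\operatorname{sgn}_\sigma$ with nonpositive frames $\sigma$.*
- *(d) $\Phi=\Phi_Z$ for a cycle $Z$.*

*The completion is unique almost everywhere. It equals $\sum a_\sigma E_\sigma$ for any expression as in (c).*

Proposition 6 gives a finite test for the vanishing condition in (c).

Let $\varphi_{KM}=\varphi^0_{KM}e^{-2\pi Q}$ be the Kudla–Millson $q$-form on $D$ [KM], normalized as in [FK1]. Put $D_x=\{z\in D:z\perp x\}$. A *compact chain* $S$ is a finite real combination of smooth maps $[0,1]^q\to D$. Its intersection number $I(S,D_x)$ is defined for almost every $x$, with signs fixed in §5.

**Theorem B (theta integrals).** *For a polyhedral function $\Phi$ the following are equivalent.*

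- *(a) $\Phi(x)=I(S,D_x)$ for a compact chain $S$.*
- *(b) $\Phi$ has strictly positive support and degree at most $q$.*
- *(c) $\Phi$ vanishes on the negative cone and $\Phi=\sum a_\sigma\operatorname{sgn}_\sigma$ with negative frames $\sigma$.*
- *(d) $\Phi=\Phi_Z$ for a negative cycle $Z$.*

*A compact chain $S$ satisfies (a) if and only if $\int_S\varphi^0_{KM}$ is a completion of $\Phi$.*

The next theorem is the direct extension of the Main Theorem of [FK1].

**Theorem C (explicit formula).** *For each negative cycle $Z$ there is an explicit compact chain $S(Z)$, with one cube for each simplex of $Z$, such that:*

1. *The series (1) with kernel $\Phi_Z$ converges absolutely, including its terms on the walls.*
2. *$\Phi_Z(x)=I(S(Z),D_x)$ for every $x$ off the walls.*
3. *For every $x\in V$,*
$$\int_{S(Z)}\varphi^0_{KM}(x)=2^{-q}\sum_\sigma n_\sigma\epsilon(\sigma)\sum_{\rho\subset\sigma}\Big(\prod_{c\in\sigma\setminus\rho}\operatorname{sgn}\eta_{\sigma,c}\Big)E_\rho(x).$$

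When null vectors occur, summation over a lattice needs a rationality hypothesis. Take an expression as in Theorem A(c), and let $\mathcal C$ be the set of vectors occurring in it. We assume:

**(R)** The null vectors in $\mathcal C$ span rational lines. Every closed face of the wall arrangement that lies in $\operatorname{supp}\Phi$ and contains a nonzero null vector contains a nonzero rational one.

This holds whenever the walls are rational (§6), and it is vacuous for an expression as in Theorem B(c).

Put $f=\sum a_\sigma E_\sigma$ and $\Phi^*(x)=\lim_{t\to\infty}f(tx)$. The limit exists everywhere by dominated convergence, and equals $\Phi$ off the walls. For $a,b\in V$ define

$$\widehat\vartheta_\mu(\tau;a,b)=\sum_{x\in a+\mu+L}f(\sqrt v\,x)\,\mathbf e\big(\tau Q(x)+(x-\tfrac a2,b)\big).$$

Define $\vartheta_\mu$ in the same way, with $\Phi^*(x)$ in place of $f(\sqrt v\,x)$.

**Theorem D (modularity).** *Assume (R). There is a finite set $\mathcal N$ of nonzero rational null vectors, empty for an expression as in Theorem B(c), with the following property. Let*

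$$U=\{a\in V:(x,u)\ne0\text{ for all }x\in a+L^\vee,\ u\in\mathcal N\}.$$

*For $a\in U$ both series converge absolutely and locally uniformly, so $\vartheta_\mu$ is holomorphic in $\tau$. For $a,b\in U$,*

$$\widehat\vartheta_\mu(\tau+1;a,b)=\mathbf e(Q(\mu))\,\widehat\vartheta_\mu(\tau;a,a+b),$$

$$\widehat\vartheta_\mu(-1/\tau;a,b)=\frac{\mathbf e(\frac{q-p}8)\,\tau^{m/2}}{|L^\vee/L|^{1/2}}\sum_{\nu\in L^\vee/L}\mathbf e(-(\mu,\nu))\,\widehat\vartheta_\nu(\tau;b,-a).$$

The last theorem needs no walls. We use the Fourier transform $\hat\psi(\xi)=\int\psi(x)\mathbf e(-(x,\xi))\,dx$, with self-dual measure.

**Theorem E (general kernels).** *Let $\Phi$ be a tempered distribution, homogeneous of degree $\lambda\in\mathbb Z$. Suppose that $\operatorname{supp}\Phi$ is strictly positive and $\operatorname{supp}\hat\Phi$ is strictly negative. Define $f$ by $\hat f=e^{\pi Q}\hat\Phi$. Then:*

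- *$fe^{-2\pi Q}$ is a Schwartz function;*
- *$(\mathsf E-\Delta/4\pi)f=\lambda f$;*
- *$t^{-\lambda}f(tx)\to\Phi(x)$ on every open set where $\Phi$ is a continuous function.*

*Hence, by [Vi], the series $v^{-\lambda/2}\sum_{x\in\mu+L}f(\sqrt v\,x)\mathbf e(\tau Q(x))$ transform as a vector-valued modular form of weight $m/2+\lambda$.*

The necessity statements concern kernels. They do not exclude accidental modularity of (1) for a particular coset, for example through cancellation.

Formula (2) is modelled on the Lawrence–Varchenko decomposition [La, Va]. Its interpretation as a winding number parallels the theory of multi-polytopes [HM].

## 2. The Fourier transform of a polyhedral kernel

**Lemma 1.**

*(i) If a bounded $f$ satisfies (C1) and (C2), then $\hat f=e^{\pi Q}\hat\Phi$ and $\operatorname{supp}\hat\Phi\subset\{Q\le0\}$.*

*(ii) For a nonpositive frame $\sigma$, the function $E_\sigma$ satisfies (C1) and (C2) with $\Phi=\operatorname{sgn}_\sigma$. It is continuous off the walls of the null vectors in $\sigma$.*

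*Proof.* (i) Put $f_s(x)=f(x/\sqrt s)$. Then (C2) gives $\partial_sf_s=-\Delta f_s/8\pi$, that is, $\partial_s\hat f_s=\pi Q\hat f_s$. So the distribution $e^{-\pi sQ}\hat f_s$ does not depend on $s$. Letting $s\to0$ and using (C1), we see that it equals $\hat\Phi$.

If $\psi\in C_c^\infty(\{Q>0\})$, then $e^{-\pi sQ}\psi\to0$ in the Schwartz space as $s\to\infty$. The $f_s$ are uniformly bounded, so
$$\langle\hat\Phi,\psi\rangle=\langle\hat f_s,e^{-\pi sQ}\psi\rangle\to0.$$

(ii) Continuity and (C1) follow from dominated convergence. Let $W=\operatorname{span}\sigma$. On $V/W^\perp$, the function $E_\sigma$ is the convolution of $\operatorname{sgn}_\sigma$ with a Gaussian measure. The Fourier transform of this measure, on the dual space $W$, is $e^{\pi Q}$. Hence $\hat E_\sigma=e^{\pi Q}\,\widehat{\operatorname{sgn}_\sigma}$.

The Fourier transform turns $\mathsf E-\Delta/4\pi$ into $-\mathsf E-m+2\pi Q$. This operator kills $\hat E_\sigma$, because $\widehat{\operatorname{sgn}_\sigma}$ is homogeneous of degree $-m$. ∎

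A *flat* is a subspace spanned by a subset of $\mathcal C$. The Fourier part of the next lemma is related to the study of Laplace transforms of chambers in [BV].

**Lemma 2.** *Let $\Phi\ne0$ be a polynomial of degree at most $d$ in the functions $\operatorname{sgn}(x,c)$, $c\in\mathcal C$. Then there is an expression $\Phi=\sum a_\sigma\operatorname{sgn}_\sigma$, with frames $\sigma\subset\mathcal C$ of size at most $d$, such that every maximal member $W$ of $\{\operatorname{span}\sigma:a_\sigma\ne0\}$ satisfies*

$$W^\perp\subset\operatorname{supp}\Phi,\qquad W\subset\operatorname{supp}\hat\Phi .$$

*Proof.* A nontrivial linear relation $\sum\lambda_cc=0$ gives
$$\prod_{\lambda_c\ne0}\big(1+\operatorname{sgn}\lambda_c\operatorname{sgn}(x,c)\big)=0$$
almost everywhere. Applying this repeatedly, we write each $\operatorname{sgn}_\sigma$ as a combination of monomials attached to frames contained in $\sigma$.

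For a flat $W$, let $\mathcal P_{<W}$ be the span of the $\operatorname{sgn}_\sigma$ with $\sigma\subset\mathcal C$ and $\operatorname{span}\sigma\subsetneq W$. Group the frames by their spans, so that $\Phi=\sum_W\Phi_W$. In order of decreasing dimension, rewrite $\Phi_W$ using smaller flats whenever $\Phi_W\in\mathcal P_{<W}$. Every remaining $\Phi_W$ then lies outside $\mathcal P_{<W}$. Let $W$ be a maximal remaining flat.

For $y\in V$ define the germ $\Phi^y(x)=\lim_{t\downarrow0}\Phi(y+tx)$. Taking this germ replaces $\operatorname{sgn}(x,c)$ by a constant whenever $(y,c)\ne0$. For generic $y\in W^\perp$ we have $(y,c)=0$ exactly when $c\in W$. By maximality, $\Phi^y\in\Phi_W+\mathcal P_{<W}$. Thus $\Phi^y\ne0$ and $y\in\operatorname{supp}\Phi$. This proves the first inclusion.

For a basis $\sigma$ of $W$, the distribution $\widehat{\operatorname{sgn}_\sigma}$ is carried by $W$. In the coordinates $\xi=\sum\xi_cc$ it is a constant times $\prod\mathrm{p.v.}\,\xi_c^{-1}$. So, outside finitely many hyperplanes of $W$, the distribution $\hat\Phi_W$ is given by a rational function $r$ on $W$. The other remaining flats meet $W$ in proper subspaces. It therefore suffices to prove $r\ne0$, and we may assume $W\ne0$.

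Suppose $r=0$. Then $\hat\Phi_W$ has finite order and is supported on finitely many hyperplanes of $W$. It is therefore killed by a product $\prod_{i=1}^k(\xi,y_i)$ with all $y_i\notin W^\perp$. Equivalently, $\partial_{y_1}\cdots\partial_{y_k}\Phi_W=0$.

Rescale the $y_i$ so that no nonempty subsum $y_J=\sum_{i\in J}y_i$ lies in $W^\perp$. Integrating over the parallelepiped they span gives
$$\sum_J(-1)^{|J|}\Phi_W(x+y_J)=0.$$
Taking germs at $0$ expresses $\Phi_W$ through the germs $\Phi_W^{y_J}$ with $J\ne\emptyset$. These all lie in $\mathcal P_{<W}$, a contradiction. ∎

**Corollary 3.** *Suppose that $\Phi\ne0$ vanishes on the negative cone and that $d\le q$ in Lemma 2. Then each maximal $W$ has dimension $q$ and is negative semidefinite. It is negative definite if $\operatorname{supp}\Phi$ is strictly positive. In particular, a polyhedral function of degree less than $q$ that vanishes on the negative cone is zero.*

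*Proof.* The space $W^\perp\subset\operatorname{supp}\Phi$ is positive semidefinite, so its dimension is at most $p$. Its dimension is also at least $m-d\ge p$. Hence $\dim W=q$.

A positive vector $w\in W$ would give a positive semidefinite space $W^\perp\oplus\mathbb Rw$ of dimension $p+1$, which is impossible. If $W^\perp$ is positive definite, its orthogonal complement $W$ is negative definite. ∎

## 3. Existence of completions

For a negative definite subspace $W$, let $x_W$ be the orthogonal projection of $x$ to $W$.

**Lemma 4.** *Let $\Phi=\sum a_\sigma\operatorname{sgn}_\sigma$ with nonpositive frames $\sigma\subset\mathcal C$. Put $f=\sum a_\sigma E_\sigma$ and $\Sigma=\operatorname{supp}\Phi$. There is a constant $C$ such that, for every $x$ off the walls of the null vectors in $\mathcal C$,*

$$|f(x)|\le C\sum_W e^{4\pi Q(x_W)}\,1_\Sigma(x-x_W). \tag{3}$$

*Here $W$ runs over the negative definite flats, including $0$.*

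*Proof.* On the stated set, the left side is continuous and the right side is upper semicontinuous. So it suffices to treat $x$ outside a finite union of hyperplanes.

We use induction on $q$. For $q=0$, the function $f=\Phi$ is constant. In general, rescale so that the vectors of $\mathcal C$ are pairwise non-proportional and the negative ones satisfy $(c,c)=-1$. For such $c$, write $x_{\perp c}$ for the projection to $c^\perp$. If $c\in\sigma$, then
$$\sigma/c=\{c'_{\perp c}:c'\in\sigma\setminus\{c\}\}$$
is a nonpositive frame in $c^\perp$.

We claim that

$$\operatorname{sgn}_\sigma(x)-E_\sigma(x)=\sum_{\substack{c\in\sigma\\Q(c)<0}}2\sqrt2\,(x,c)\int_1^\infty e^{-2\pi t^2(x,c)^2}E_{\sigma/c}(tx_{\perp c})\,dt. \tag{4}$$

For negative frames this is Nazaroglu's recursion; see [Na] and [FK1, §7]. The following proof also covers degenerate frames.

Consider the random step function $t\mapsto\prod_c\operatorname{sgn}(t(x,c)+G_c)$ on $[1,\infty)$. A null $c$ has $G_c=0$ and causes no jump. For negative $c$, the corresponding factor jumps by $2\operatorname{sgn}(x,c)$ at the time $-G_c/(x,c)$. This time has density $\sqrt2\,|(x,c)|e^{-2\pi t^2(x,c)^2}$. If all $(x,c'_{\perp c})$ with $c'\ne c$ are nonzero, the jump times are almost surely distinct.

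Conditionally on $G_c=-t(x,c)$, the other variables $t(x,c')+G_{c'}$ have means $t(x,c'_{\perp c})$ and covariances $-(c'_{\perp c},c''_{\perp c})/4\pi$. Summing the jumps and taking expectations gives (4).

Now put $\Phi_c=\sum_{\sigma\ni c}a_\sigma\operatorname{sgn}_{\sigma/c}$ and $f_c=\sum_{\sigma\ni c}a_\sigma E_{\sigma/c}$. The function $\Phi_c$ is half the jump of $\Phi$ across $c^\perp$, so its support lies in $\Sigma$. From (4) and the Gaussian tail bound,

$$|f(x)|\le|\Phi(x)|+\sum_{Q(c)<0}e^{-2\pi(x,c)^2}\sup_{t\ge1}|f_c(tx_{\perp c})|.$$

Apply the induction hypothesis in $c^\perp$, which has signature $(p,q-1)$. The right side of (3) does not increase under dilation by $t\ge1$. A negative definite flat $W'$ in $c^\perp$ therefore contributes the term of (3) with $W=\mathbb Rc\oplus W'$. ∎

**Proof of Theorem A, except for (d).**

- (a)⇒(c). By (C1) and (C3), $\Phi$ vanishes on the negative cone. By Lemma 1(i), the maximal flats in Lemma 2 are negative semidefinite.
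- (c)⇒(b). A nonpositive frame has at most $q$ elements.
- (b)⇒(c). This is Corollary 3.
- (c)⇒(a). By Lemma 1(ii), $f=\sum a_\sigma E_\sigma$ satisfies (C1) and (C2). By (3),
$$|f(x)|e^{-2\pi Q(x)}\le C\sum_W1_\Sigma(x-x_W)\,e^{-2\pi[Q(x-x_W)-Q(x_W)]}. \tag{5}$$
This is bounded, because $Q\ge0$ on $\Sigma$.

Uniqueness follows from Lemma 1(i). ∎

## 4. Cycles

Let $Z=\sum n_\sigma[\sigma]$ be a cycle with vertex set $\mathcal C$. Regard $[0,1]^\sigma$ as the face of $[0,1]^{\mathcal C}$ on which the other coordinates vanish, oriented by the order of $\sigma$. Put

$$X=\bigcup_\sigma[0,1]^\sigma,\qquad X'=\{t\in X:\max_ct_c=1\},\qquad \widetilde Z=\sum_\sigma n_\sigma[0,1]^\sigma .$$

Since $\partial Z=0$, the faces $t_c=0$ cancel in $\partial\widetilde Z$. Thus $\widetilde Z$ defines a class in $H_q(X,X';\mathbb R)$. A map $h:(X,X')\to(N,N\setminus0)$ therefore has a homotopy invariant winding number

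$$\operatorname{wind}(h)=h_*\widetilde Z\in H_q(N,N\setminus0;\mathbb R)=\mathbb R .$$

For $s\in\{\pm1\}^{\mathcal C}$ put $h_s(t)=\sum_ct_cs_c\bar c$.

**Lemma 5.** *We have $w_Z(s)=\operatorname{wind}(h_s)$. The polynomial $w_Z$ does not depend on $\eta$ or $N$. Moreover $\Phi_Z(x)=0$ for every negative $x$.*

*Proof.* Count the preimages of a small positive multiple of $\eta$. The cube $[0,1]^\sigma$ contains one exactly when $s_c=\operatorname{sgn}\eta_{\sigma,c}$ for all $c\in\sigma$. Its sign is $\epsilon(\sigma)\prod_{c\in\sigma}s_c$. The total is (2).

Moving $N$ in $D$ changes $h_s$ by a homotopy. The polynomial $w_Z$ is affine in each variable, so it is determined by its values on $\{\pm1\}^{\mathcal C}$. This proves independence.

Let $x$ be negative, and choose $N$ containing $x$. If $s_c(x,c)\ge0$ for all $c$, then $h_s$ maps into the half-space $(x,\cdot)\ge0$ of $N$. So its winding number is zero. Finally, $\Phi_Z(x)$ is the average of $w_Z(s)$ over these sign vectors $s$. ∎

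This proves (d)⇒(c) in Theorem A.

For the converse, consider flags of subspaces $W_1\subset\dots\subset W_{q-1}$ with $\dim W_i=i$. An ordering $(c_1,c_2,\dots)$ of a frame is *adapted* to the flag if $W_i=\operatorname{span}(c_1,\dots,c_i)$ for all $i\le q-1$. Call a system of coefficients $(a_\sigma)$ *balanced* if, for every flag,

$$\sum a_\sigma\,\epsilon(c_1,\dots,c_q)=0. \tag{6}$$

The sum runs over the $q$-frames $\sigma$ having an adapted ordering $(c_1,\dots,c_q)$. Only finitely many flags give a nonempty sum.

**Proposition 6.** *Let $\Phi=\sum a_\sigma\operatorname{sgn}_\sigma$, with nonpositive frames taken from a set of pairwise non-proportional vectors. Then $\Phi$ vanishes on the negative cone if and only if $(a_\sigma)$ is balanced and, almost everywhere,*

$$\Phi(x)=\sum_{|\sigma|=q}a_\sigma\prod_{c\in\sigma}\big(\operatorname{sgn}(x,c)+\operatorname{sgn}\eta_{\sigma,c}\big). \tag{7}$$

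*In that case $\Phi=\Phi_Z$ for a cycle $Z$, each of whose frames has the same span as one of the given $q$-frames.*

*Proof.* **Step 1: vanishing implies balance.** Fix a flag for which the sum (6) is nonempty, and choose $u_i\in W_i\setminus W_{i-1}$, with $W_0=0$. Take the jump of $\Phi$ across $W_1^\perp$. Inside $W_1^\perp$ take the jump across $W_2^\perp$, and continue. Use $u_i$ to fix the direction of the $i$th jump.

The result is a polyhedral function on $W_{q-1}^\perp$, supported in $\operatorname{supp}\Phi$. Only frames with an adapted ordering survive. So this function is

$$\text{constant}+2^{q-1}\sum a_\sigma\kappa_\sigma\operatorname{sgn}(x,c_q),$$

where $\kappa_\sigma$ is the sign of the determinant of $(c_1,\dots,c_{q-1})$ in the basis $(u_i)$.

The space $W_{q-1}^\perp$ has dimension $p+1$, so it contains a nonempty open set of negative vectors. Evaluate at a generic such vector $x$ and at $-x$. Subtracting gives
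$$\sum a_\sigma\kappa_\sigma\operatorname{sgn}(x,c_q)=0.$$

Choose $N$ containing $x$. The $\bar u_i$ form a basis of $N\cap x^\perp$. Hence $\epsilon(c_1,\dots,c_q)=\pm\kappa_\sigma\operatorname{sgn}(x,c_q)$, with a sign independent of $\sigma$. This proves (6).

**Step 2: if $(a_\sigma)$ is balanced, the right side of (7) is $\Phi_Z$ for a cycle $Z$.** Put
$$Z_0=2^q\sum_{|\sigma|=q}a_\sigma\epsilon(\sigma)[\sigma].$$
Consider the spans $W$ of nonempty subsets of these frames. Choose $c_W\in W$ outside all such spans that do not contain $W$. For a line, choose the given vector on it. Barycentric subdivision gives a chain map

$$\operatorname{sd}[c_1,\dots,c_r]=\sum_{\pi\in S_r}\operatorname{sgn}(\pi)\,[c_{W_1^\pi},\dots,c_{W_r^\pi}],\qquad W_i^\pi=\operatorname{span}(c_{\pi(1)},\dots,c_{\pi(i)}).$$

Let $Z=\operatorname{sd}Z_0$. In $\partial Z=\operatorname{sd}\partial Z_0$, the coefficient of $[c_{W_1},\dots,c_{W_{q-1}}]$ is $(-1)^{q-1}2^q$ times the sum (6). So $Z$ is a cycle.

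Fix a generic $x$. Perturb $\eta$ slightly so that it is generic for the new vertices too. For $q$ vertices spanning a negative semidefinite space, let $\Lambda[c_1,\dots,c_q]$ be the intersection number of the ray $\mathbb R_{>0}\eta$ with the affine simplex whose vertices are $\operatorname{sgn}(x,c_i)\bar c_i$. As in Lemma 5, $\Lambda(Z)=\Phi_Z(x)$, and $\Lambda(Z_0)$ is the right side of (7). The cochain $\Lambda$ has two properties.

- It vanishes on linearly dependent tuples, since $\eta$ is generic.
- It vanishes on the boundary of any $(q+1)$-tuple in a negative semidefinite space. Indeed, $(x,\cdot)>0$ on the convex hull of the vectors $\operatorname{sgn}(x,c_i)c_i$. Projection is injective on their span, so the projected hull avoids $0$.

Assign to each simplex $\rho$ the full simplex on all chosen vertices in $\operatorname{span}\rho$. This is an acyclic carrier for both $\operatorname{sd}$ and the inclusion. The acyclic carrier theorem gives
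$$\operatorname{sd}\sigma-\sigma=\partial T\sigma+T\partial\sigma,$$
where $T\rho$ has its vertices in $\operatorname{span}\rho$. The two properties show that $\Lambda$ kills both terms on the right. Hence $\Lambda(Z)=\Lambda(Z_0)$.

**Step 3.** Step 2 and Lemma 5 prove the "if" part. Conversely, suppose $\Phi$ vanishes on the negative cone. By Steps 1 and 2, the right side of (7) is $\Phi_Z$. The difference $\Phi-\Phi_Z$ has degree less than $q$ and vanishes on the negative cone. It is zero by Corollary 3. ∎

This proves (c)⇒(d) in both Theorems A and B, and completes the proof of Theorem A.

## 5. Theta integrals

### 5.1. An arbitrary compact chain

Let $z:[0,1]^q\to D$ be smooth. Choose a smooth oriented basis $\zeta_1,\dots,\zeta_q$ of $z(t)$ with $(\zeta_i,\zeta_j)=-\delta_{ij}$. The intersections with $D_x$ are the zeros of $t\mapsto((x,\zeta_j(t)))_j$. We count them with the sign of the Jacobian. Extending linearly defines $\Phi_S(x)=I(S,D_x)$ for almost every $x$. When $D_x$ misses $\partial S$, the intersection number is the corresponding topological degree.

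Let $\zeta_{ij}$ be the component of $\partial\zeta_j/\partial t_i$ in $z(t)^\perp$, and put $J_t(x)=\det((x,\zeta_{ij}))$. For $x\perp z(t)$ this is the Jacobian just mentioned. The explicit formula for the Kudla–Millson form [FK1, §5] reads

$$z^*\varphi^0_{KM}(x)=2^{q/2}e^{-2\pi\sum_j(x,\zeta_j)^2}\,\big(e^{-\Delta/8\pi}J_t\big)(x)\,dt_1\cdots dt_q. \tag{8}$$

To compare notation, $J_t\,dt$ is the form $\omega(1)\wedge\dots\wedge\omega(q)$ of [FK1]. Expanding $e^{-\Delta/8\pi}$ replaces $k$ disjoint pairs $\omega(s)\wedge\omega(s')$ by $-\Omega(s,s')/4\pi$, in $q!/(2^kk!(q-2k)!)$ ways. This gives exactly the coefficients $C(q,k)$ there.

**Proposition 7.** *For every compact chain $S$, the function $\Phi_S$ is locally integrable and tempered. Its support is strictly positive, and the support of $\hat\Phi_S$ is strictly negative. The Fourier transform of $\int_S\varphi^0_{KM}$ is $e^{\pi Q}\hat\Phi_S$.*

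*Proof.* It suffices to treat one cube. Let $\nu_t$ be $J_t$ times Euclidean measure on $z(t)^\perp$. Consider the map
$$\{(t,x):x\perp z(t)\}\to V,\qquad (t,x)\mapsto x.$$
Differentiating $(x,\zeta_j)=0$ shows that its Jacobian has absolute value $|J_t(x)|$. The area formula then gives
$$\Phi_S=\int_{[0,1]^q}\nu_t\,dt,$$
together with local integrability and temperedness.

On $z(t)^\perp\oplus z(t)$ we have $\nu_t=J_t\otimes\delta_0$. Since $J_t$ is a polynomial, $\hat\nu_t$ is supported on $z(t)$. Thus
$$\operatorname{supp}\Phi_S\subset\bigcup_tz(t)^\perp,\qquad \operatorname{supp}\hat\Phi_S\subset\bigcup_tz(t).$$
Both unions are closed by compactness.

Multiplying $\hat\nu_t$ by $e^{\pi Q}$ applies $e^{-\Delta/8\pi}$ to $J_t$ and replaces $\delta_0$ by $2^{q/2}e^{-2\pi\sum(x,\zeta_j)^2}$. The result is (8). Now integrate over $t$. ∎

### 5.2. Proof of Theorem C

Taking graphs identifies $D$ with the convex set of linear maps $A:N\to N^\perp$ of operator norm less than $1$. In this model the condition $c\in\operatorname{graph}A$ is affine.

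For each face $\rho$ of a simplex of $Z$, including the empty face, choose $A_\rho\in D$ whose graph contains $\rho$. This is possible because $\rho$ is negative. Define $\phi:X\to D$ by

$$\phi(t)=\sum_\rho\Big(\prod_{c\in\rho}t_c\prod_{c\in\mathcal C\setminus\rho}(1-t_c)\Big)A_\rho,\qquad S(Z)=\phi_*\widetilde Z. \tag{9}$$

On each cube this is a convex combination. If $t_c=1$, the plane $\phi(t)$ contains $c$.

Give $N$ the Euclidean product $\langle\ ,\ \rangle=-(\ ,\ )$. Define an affine map $\ell_x:D\to N$ by
$$\langle\ell_x(A),n\rangle=(x,n+An),\qquad n\in N.$$
Its zero set is $D_x$. Its local indices agree with those of §5.1, because $n\mapsto n+An$ preserves orientation. Put $g=\ell_x\circ\phi$ and $b_c=(x,c)$. Then

$$\langle g(t),\bar c\rangle=b_c\quad\text{whenever }t_c=1. \tag{10}$$

For $x$ off the walls, $I(S(Z),D_x)=\operatorname{wind}(g)$.

**Claim.** *If a continuous map $g:X\to N$ satisfies (10) for some nonzero real numbers $b_c$, then $\operatorname{wind}(g)=w_Z(s)$, where $s_c=\operatorname{sgn}b_c$.*

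Define self-maps of $(X,X')$ by
$$\alpha(t)_c=\min(2t_c,1),\qquad \beta(t)_c=\max(2t_c-1,0).$$
Both are linearly homotopic to the identity as maps of pairs. If $\beta(t)_c>0$, then $\alpha(t)_c=1$. So for $t\in X'$,

$$\langle g(\alpha(t)),h_s(\beta(t))\rangle=\sum_c\beta(t)_c\,|b_c|>0.$$

Hence the linear homotopy from $g\circ\alpha$ to $h_s\circ\beta$ avoids $0$ on $X'$. Lemma 5 now proves the claim, and with it part 2.

By Proposition 7 and Lemma 1, the two sides of part 3 have the same Fourier transform. Both are continuous, so they agree everywhere.

For part 1, suppose $D_x$ misses $\phi(X)$, where $x$ may lie on walls. Then $g$ has no zero on $X$. Replace the vanishing $b_c$ by small numbers of arbitrary signs. Each projected face $\bar\rho$ is linearly independent. We can therefore perturb the points $\ell_x(A_\rho)$ slightly and interpolate as in (9), so that (10) holds for the new numbers.

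The perturbed map still has no zero. By the claim, $w_Z$ vanishes at each resulting sign vector. Averaging gives $\Phi_Z(x)=0$.

Thus every $x$ with $\Phi_Z(x)\ne0$ lies in $\bigcup_{z\in\phi(X)}z^\perp$. By compactness, $Q(x)\ge\delta|x|^2$ on this set for some $\delta>0$. Absolute convergence follows. ∎

### 5.3. Proof of Theorem B

Suppose (a) holds. By Proposition 7, $\operatorname{supp}\Phi$ is strictly positive and the maximal flats of Lemma 2 are negative definite. This gives (b). The implications (b)⇒(c)⇒(d)⇒(a) are Corollary 3, Proposition 6 and Theorem C.

If (a) holds, then $\Phi$ has a completion by Theorem A. It equals $\int_S\varphi^0_{KM}$ by Lemma 1 and Proposition 7. Conversely, if this integral is a completion of $\Phi$, the same two results give $\hat\Phi=\hat\Phi_S$. ∎

## 6. Proof of Theorem D

Let $\Sigma=\operatorname{supp}\Phi$. We use the following observation repeatedly. If $F\subset\Sigma$ is a closed face and $u\in F$ is null, then

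$$(u,y)\ge0\quad\text{for all }y\in F. \tag{11}$$

This holds because $Q(u+ty)\ge0$ for all $t>0$.

**Rational walls imply (R).** Let $u\in\Sigma$ be a nonzero null vector, and let $F$ be the face containing $u$ in its relative interior. By (11), the functional $(u,\cdot)$ vanishes on $F$. So $u$ lies in the radical of $\operatorname{span}F$, which is a rational subspace. Nearby rational vectors of this radical are null and lie in $F$.

**Convergence.** For each closed face $F\subset\Sigma$ containing a nonzero null vector, choose a rational one, $u_F$. Let $\mathcal N$ consist of these vectors and of rational generators of the null lines spanned by elements of $\mathcal C$.

We have $-u_F\notin F$. Otherwise (11) would force $(u_F,\cdot)$ to vanish on a closed chamber of $\Sigma$, contradicting nondegeneracy.

Let $a$ range over a compact subset of $U$. There is $\kappa>0$ with $|(x,u)|\ge\kappa$ for all $x\in a+L^\vee$ and $u\in\mathcal N$. Consider a nonzero term of (5), so that $y=x-x_W$ lies in $\Sigma$. The smallest closed face $F$ containing $y$ lies in $\Sigma\cap W^\perp$.

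If $F$ contains a nonzero null vector, subtract a nonnegative multiple of $u_F$ from $y$ until a proper face is reached. Repeating this gives

$$y=y'+\sum_it_iu_i,\qquad t_i\ge0,\quad u_i\in\mathcal N\cap F,$$

where $y'$ lies in a face of $F$ with no nonzero null vector. On the finitely many such faces, $(y',y')\ge\delta|y'|^2$ for a fixed $\delta>0$.

Since $u_i\perp W$, (11) gives $(u_i,y)=(u_i,x)\ge\kappa$. Hence

$$(y,y)=(y',y')+\sum_it_i(u_i,y')+\sum_it_i(u_i,y)\ge\delta|y'|^2+\kappa\sum_it_i .$$

It follows that $Q(y)-Q(x_W)\ge\delta'|x|-C'$ with $\delta'>0$. By (5), the terms of $\widehat\vartheta_\mu$ are $O(e^{-2\pi\delta'v|x|})$, locally uniformly.

Replacing $x$ by $tx$ in (3) and letting $t\to\infty$ gives $|\Phi^*(x)|\le C''1_\Sigma(x)$. So the same estimate holds for $\vartheta_\mu$. Since $a+L^\vee$ avoids the null walls, $\widehat\vartheta_\mu$ is continuous in $(a,b)\in U\times V$.

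**Transformation laws.** The law for $\tau+1$ holds term by term. For the other law put

$$\varphi=fe^{-2\pi Q},\qquad \varphi_\tau(x)=\varphi(\sqrt v\,x)\,\mathbf e(\operatorname{Re}\tau\cdot Q(x)).$$

By (C3), $\varphi$ is tempered, and (C2) becomes
$$(2\pi Q-\Delta/4\pi)\varphi=\tfrac m2\varphi.$$
For Schwartz solutions of this equation, Vignéras' Fourier transform identity [Vi] states that

$$\varphi_{-1/\tau}=\mathbf e(\tfrac{q-p}8)\,\tau^{m/2}\,\widehat{\varphi_\tau}. \tag{12}$$

The operator $2\pi Q-\Delta/4\pi$ is diagonal in the Hermite basis attached to an orthonormal basis of $V$. So the partial sums of the Hermite expansion of $\varphi$ are Schwartz solutions. They converge to $\varphi$ as tempered distributions. Hence (12) also holds for our $\varphi$.

For a Schwartz function $\psi$ put
$$\theta_\mu[\psi](a,b)=\sum_{x\in a+\mu+L}\psi(x)\,\mathbf e\big((x-\tfrac a2,b)\big).$$
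Poisson summation gives

$$\theta_\mu[\hat\psi](a,b)=|L^\vee/L|^{-1/2}\sum_\nu\mathbf e(-(\mu,\nu))\,\theta_\nu[\psi](b,-a). \tag{13}$$

Pairing $\theta_\mu[\psi]$ with $\chi\in C_c^\infty(V^2)$ amounts to pairing $\psi$ with
$$x\mapsto\sum_{l\in\mu+L}\int\chi(x-l,b)\,\mathbf e\big(\tfrac12(x+l,b)\big)\,db .$$
This is a Schwartz function, by integration by parts in $b$. Therefore $\theta_\mu$ and (13) extend continuously to tempered distributions $\psi$.

Combining (12) and (13) proves the second law as an identity of distributions in $(a,b)$. On $U\times U$, both sides are the continuous functions given by the convergent series. So the law holds there pointwise. ∎

## 7. Proof of Theorem E

Choose $\delta>0$ with $Q\ge\delta|x|^2$ on $\operatorname{supp}\Phi$ and $Q\le-\delta|x|^2$ on $\operatorname{supp}\hat\Phi$. Choose smooth cutoffs $\chi_+$ and $\chi_-$, bounded with all their derivatives, that equal $1$ near these two supports respectively. We may arrange that, outside the unit ball, $\chi_\pm$ is supported in $\{\pm Q\ge\delta|x|^2/2\}$.

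Define a Schwartz function $K$ by $\hat K=\chi_-e^{\pi Q}$. Then $f=\Phi*K$ and $\int K=1$. We have $t^{-\lambda}f(t\,\cdot)=\Phi*(t^mK(t\,\cdot))$, which gives the asserted limit. The differential equation follows as in Lemma 1(ii).

All derivatives of $f$ have polynomial growth. They decay rapidly on the cone
$$\Gamma=\{Q\le\delta|x|^2/2\},$$
because the distance from $x\in\Gamma$ to $\operatorname{supp}\Phi$ is at least a fixed positive multiple of $|x|$.

The main point is that *all derivatives of $fe^{-4\pi Q}$ also have polynomial growth*. To prove this, for $\operatorname{Re}s>0$ and $z\in V_{\mathbb C}$ put

$$\mathcal A(s,z)=\big\langle\hat\Phi,\ \chi_-e^{2\pi sQ}\,\mathbf e((z,\cdot))\big\rangle,\qquad \mathcal B(s,z)=\big\langle\Phi,\ \chi_+e^{-2\pi sQ}\,\mathbf e((z,\cdot))\big\rangle .$$

These functions are holomorphic and independent of the cutoffs. Homogeneity gives

$$\mathcal A(s,z)=s^{\lambda/2}\mathcal A(1,z/\sqrt s),\qquad \mathcal B(s,z)=s^{-(m+\lambda)/2}\mathcal B(1,z/\sqrt s), \tag{14}$$

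first for $s>0$ and then by analytic continuation. In particular both functions extend holomorphically across $s=i$.

Let $\mathcal F$ denote the Fourier transform. As $s\to i$ from the right half-plane, the restrictions of $\mathcal A(s,\cdot)$ and $\mathcal B(s,\cdot)$ to $V$ converge as tempered distributions to
$$\mathcal F^{-1}(\mathbf e(Q)\hat\Phi)\quad\text{and}\quad\mathcal F^{-1}(\mathbf e(-Q)\Phi),$$
respectively. The Fresnel integral $\mathcal F^{-1}\mathbf e(Q)=\mathbf e(\frac{p-q}8)\mathbf e(-Q)$ gives

$$\mathcal F^{-1}(\mathbf e(Q)\hat\Phi)=\mathbf e(\tfrac{p-q}8)\,\mathbf e(-Q)\,\mathcal F^{-1}(\mathbf e(-Q)\Phi).$$

This identity holds for Schwartz functions by expanding the convolution, and for tempered distributions by continuity. Hence
$$\mathcal A(i,z)=\mathbf e(\tfrac{p-q}8)\,\mathbf e(-Q(z))\,\mathcal B(i,z)$$
for real $z$, and so for all complex $z$.

Substitute $z=\sqrt i\,w$ and use (14). We obtain
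$$\mathcal A(1,w)=i^{-q-\lambda}e^{2\pi Q(w)}\mathcal B(1,w).$$
Since $f(x)=\mathcal A(\frac12,x)$, this gives

$$f(x)e^{-4\pi Q(x)}=2^{-\lambda/2}\,i^{-q-\lambda}\,\mathcal B(1,\sqrt2\,x).$$

The function $\chi_+e^{-2\pi Q}$ is Schwartz and $\Phi$ is tempered. So every derivative of the right side has polynomial growth on $V$, as claimed.

Any derivative of $fe^{-2\pi Q}$ can now be written both as $f_1e^{-2\pi Q}$ and as $f_2e^{2\pi Q}$. Here $f_1$ and $f_2$ have polynomial growth, and $f_1$ decays rapidly on $\Gamma$. Outside $\Gamma$, the first expression decays rapidly. On $\Gamma$, the absolute value of the derivative is $|f_1f_2|^{1/2}$, which also decays rapidly. Thus $fe^{-2\pi Q}$ is Schwartz. ∎

**Corollary 8.** *Let $S$ be any compact chain and $h$ any homogeneous polynomial of degree $\lambda$. Theorem E applies to the kernel $h(x)I(S,D_x)$, with*
$$f=h\big(x-\tfrac1{4\pi}\nabla\big)\int_S\varphi^0_{KM}(x),$$
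*where $\nabla$ is the gradient for $(\ ,\ )$.*

*Proof.* Multiplication by a polynomial enlarges neither support in Proposition 7. Conjugation by the Fourier multiplier $e^{\pi Q}$ turns $x$ into $x-\nabla/4\pi$. ∎

For $q=1$, polynomial insertions were treated by Roehrig–Zwegers [RZ].

## 8. Examples

**Cubes.** Given pairs $C_j,C_j'$ for $1\le j\le q$, let $C^I$ use $C_j'$ for $j\in I$ and $C_j$ otherwise. Suppose all $C^I$ are nonpositive frames with the same sign $\epsilon$. Then
$$Z=\epsilon\sum_I(-1)^{q-|I|}[C^I]$$
is a cycle. Move each $\bar C_j'$ linearly to $\bar C_j$. By multilinearity all determinants keep their sign, so the winding numbers of Lemma 5 do not change. At the end of this homotopy, (2) factors, and we get

$$\Phi_Z(x)=2^{-q}\prod_j\big(\operatorname{sgn}(x,C_j')-\operatorname{sgn}(x,C_j)\big).$$

For negative frames, Theorem C gives the cubical formula of [FK1].

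The preprint [FK1] also asks for incidence conditions equivalent to good position. Good position means that the vectors $(1-t_j)C_j+t_jC_j'$ form a negative $q$-frame for all $t\in[0,1]^q$. *It holds if and only if every $C^I$ has negative definite Gram matrix and $\det(-(C_i^I,C_j))>0$.*

Indeed, taking $N=\operatorname{span}C^\emptyset$ shows that the determinant condition says that the signs $\epsilon(C^I)$ agree. Necessity follows by continuity. For sufficiency, fix $q-1$ vectors spanning a negative space $W$. The vectors completing them to a negative frame of given sign form the preimage of one component of the negative cone in $W^\perp$. This set is convex, since $W^\perp$ has signature $(p,1)$. Now interpolate one coordinate at a time.

**Simplices.** Let $C_0,\dots,C_q$ be in good position in the sense of [FK1], and put $Z=\partial[C_0,\dots,C_q]$. The dual basis vectors lie in one component of the positive cone of a space of signature $(1,q)$. So the positive vector $C_0^\vee=\sum_j(C_0^\vee,C_j^\vee)C_j$ has positive coefficients.

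Take $N\perp C_0^\vee$. The $\bar C_j$ then satisfy a linear relation with positive coefficients. Hence $\operatorname{wind}(h_s)=\pm1$ when all $s_j$ agree, and it vanishes otherwise. Since $w_Z(-s)=(-1)^qw_Z(s)$, this is the simplicial kernel of [FK1], up to orientation.

**Polygons.** Let $q=2$ and $Z=\sum_{j=1}^k[C_j,C_{j+1}]$, with indices modulo $k$ and all signs $+1$. The linear terms of (2) cancel, and
$$4w_Z(s)=\sum_js_js_{j+1}+4\omega-k,$$
where $\omega$ is the winding number of the projected polygon. This recovers the constant term studied in [FK2, Zh]. Under (R), Theorem D proves modularity of the completion also when some $C_j$ are null, a case left open in [FK2].

**Arbitrary polytopes.** Take the boundary of any simplicial polytope in $N$ with $0$ in its interior, and move its vertices slightly out of $N$. The result is a negative cycle, so Theorem C evaluates its theta integral for every $q$. More generally, the theorem applies to any closed oriented triangulated $(q-1)$-manifold whose vertices are labelled so that the facets are negative frames.

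**Kernels with no completion.** By Lemma 2 and Corollary 3, the support of a nonzero polyhedral kernel with a completion contains a $p$-dimensional subspace. So if $p\ge2$ and $\Gamma$ is a closed convex polyhedral cone containing no line, no nonzero polyhedral kernel supported in $\Gamma\cup(-\Gamma)$ has a completion. This is so even when $\Gamma$ is strictly positive and (1) converges.
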